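\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short proof of universal solvability]{A short proof of universal solvability of group equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We give a short proof of the Nitsche--Thom criterion for solvability of equations over Connes-embeddable groups. It includes the required form of the Gerstenhaber--Rothaus theorem and rests only on path lifting, the K\"unneth formula and the top cohomology of a manifold.
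\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and write $\F_n$ for the free group on variables $x_1,\dots,x_n$. Elements $w_1,\dots,w_k\in\F_n\ast G$ form a system of equations with constants in $G$. A \emph{solution} in a group $H\supset G$ is a homomorphism $\F_n\ast G\to H$ that is the identity on $G$ and kills every $w_i$. The system is \emph{solvable over $G$} if it has a solution in some such $H$. This happens exactly when $G$ meets the normal closure $\ncl{w_1,\dots,w_k}$ trivially, since the quotient by that subgroup can then serve as $H$. Deleting the constants defines a homomorphism $\varepsilon\colon\F_n\ast G\to\F_n$, and $\varepsilon(w)$ is known as the \emph{content} of $w$. The following conjecture extends that of Kervaire and Laudenbach to several variables.

\begin{conjecture}[Klyachko--Thom \cite{KT}]\label{conj}
A single equation with non-trivial content is solvable over $G$. It has a solution in a finite group whenever $G$ is finite.
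\end{conjecture}

The \emph{exponent vector} of an equation lists the exponent sums of the variables in it, and a system is \emph{non-singular} if its exponent vectors are linearly independent. A group is \emph{Connes-embeddable} if it is isomorphic to a subgroup of a metric ultraproduct of unitary groups with their normalized Hilbert--Schmidt metrics. All we need to know about such an ultraproduct is that it is a quotient of a direct product of groups $\mathrm U(m)$.

\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}, Pestov \cite{Pes}]\label{thm:GR}
Finite non-singular systems are solvable over Connes-embeddable groups.
\end{theorem}

Nitsche and Thom found an extension to many singular systems, which yields the first assertion of Conjecture~\ref{conj} for these groups. Our purpose is to give a simpler proof of it.

\begin{theorem}[Nitsche--Thom {\cite[Theorem 1.3]{NT}}]\label{thm:main}
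Let $w_1,\dots,w_k\in\F_n\ast G$, where $G$ is Connes-embeddable, and let $P$ be the presentation complex of
\[\langle x_1,\dots,x_n\mid\varepsilon(w_1),\dots,\varepsilon(w_k)\rangle.\]
If $H_2(\bar P;\Z)=0$ for some covering $\bar P\to P$, then $w_1,\dots,w_k$ is solvable over $G$.
\end{theorem}

We know of two earlier proofs. Nitsche and Thom lift the equations to $\bar P$, solve the resulting system, which is infinite in general, by a compactness argument, and assemble from this a solution of the given system in a wreath product. Klyachko and Mikheenko \cite[Section 5]{KM} have a shorter argument. They apply Schreier's theorem on subgroup presentations to a subgroup of $(\F_n\ast G)/\ncl{w_1,\dots,w_k}$ and compare the result with the Schreier presentation of $\pi_1(\bar P)$. This gives a possibly infinite non-singular system over a free product of copies of $G$, and they then kill all copies but one. Both proofs quote the theorem of Gerstenhaber and Rothaus. That theorem comes from a formula for the degree of a word map, which in turn depends on Hopf's structure theorem for the cohomology of compact Lie groups \cite{Hopf}.

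We simplify both the reduction to Theorem~\ref{thm:GR} and the proof of that theorem. For the reduction, we take one identity expressing some $g\in G$ as a product of conjugates of the $w_i^{\pm1}$, and read it along a path in $\bar P$. It then says that $g$ is a consequence of a \emph{finite} non-singular system over $G$ itself. So there is no infinite system to solve, no overgroup to construct and no subgroup to present. For Theorem~\ref{thm:GR}, a short induction shows that the word map is surjective on cohomology. This needs neither the degree formula nor Hopf's theorem, and the cohomology ring of $\mathrm U(m)$ is never computed.

The plan of passing to the covering and solving equations in unitary groups remains that of \cite{NT}. Our rewriting of words is their cocycle $\psi$, a form of Reidemeister--Schreier rewriting, put to a different use. The idea of lifting a relation to a covering is familiar from Howie's tower method \cite{How}, and the finiteness of a relation is a standard way to avoid infinite systems; see for instance \cite[Lemma 2.6]{Iv}. Word maps on unitary groups were introduced into the subject in \cite{GR}, and the passage to ultraproducts is due to Pestov \cite{Pes}. Calculating modulo products of classes of lower degree is a classical device in the theory of Hopf algebras \cite{Hopf,MM}. A recent preprint \cite{OAI} extends Theorem~\ref{thm:GR} to all groups by a much longer argument, which our proof does not use.

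\section{Proof of the main result}

We begin with Theorem~\ref{thm:GR}. Cohomology has rational coefficients, and we use two textbook facts about closed connected smooth manifolds $M$ and $N$; see \cite[Sections 3.2 and 3.3]{Hat}.
\begin{itemize}
\item[(K)] The cross product $H^*(M)\otimes H^*(N)\to H^*(M\times N)$ is an isomorphism.
\item[(T)] If $M$ is orientable of dimension $D\geq1$, then $H^D(M)\neq0$, while $H^D(M\setminus\{z\})=0$ for every $z\in M$.
\end{itemize}
The free group on an arbitrary set $X$ is denoted by $\F_X$.

\begin{lemma}\label{lem:GR}
A finite non-singular system $w_1,\dots,w_k\in\F_X\ast U$ has a solution in the group $U$ itself in each of the following cases:
\begin{enumerate}
\item $U=\mathrm U(m)$;
\item $U$ is a quotient of a direct product of unitary groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $k\geq1$. Choose $k$ variables $x_1,\dots,x_k$ whose exponent sums $a_{ij}$ in the $w_i$ form a matrix that is invertible over $\Q$, and set all other variables equal to $1$. Let $M=U^k$. This is a compact connected Lie group, so it is orientable. The continuous maps $M\to U$ form a group $C(M,U)$ under pointwise multiplication. Reading $x_j$ as the $j$-th coordinate and constants as constant maps, we regard each $w_i$ as an element of $C(M,U)$. We have to show that
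\[f=(w_1,\dots,w_k)\colon M\to M\]
takes the value $(1,\dots,1)$. By (T), a map that misses a point is not surjective on cohomology. It therefore suffices to prove that the subalgebra $B=f^*H^*(M)$ contains $H^d(M)$ for all $d$.

This is clear for $d=0$. Let $d\geq1$, assume that $B$ contains all classes of degree less than $d$, and let $\alpha\in H^d(U)$. By (K), the multiplication $\mu\colon U\times U\to U$ satisfies
\[\mu^*\alpha=\alpha\otimes1+1\otimes\alpha+\sum\nolimits_s\beta_s\otimes\gamma_s,\qquad 0<\deg\beta_s,\deg\gamma_s<d,\]
where the first two terms are found by restricting to $U\times\{1\}$ and $\{1\}\times U$. Hence, for all $p,q\in C(M,U)$,
\[(pq)^*\alpha=p^*\alpha+q^*\alpha+\sum\nolimits_s p^*\beta_s\smile q^*\gamma_s\equiv p^*\alpha+q^*\alpha\pmod B.\]
So $p\mapsto p^*\alpha+B$ is a homomorphism from $C(M,U)$ to the vector space $H^*(M)/B$. It vanishes on constant maps, and $w_i=x_i\circ f$. Therefore
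\[\sum\nolimits_j a_{ij}\,x_j^*\alpha\equiv w_i^*\alpha=f^*(x_i^*\alpha)\equiv0\pmod B\qquad(1\leq i\leq k).\]
Inverting the matrix gives $x_j^*\alpha\in B$ for all $j$. By (K), the space $H^d(M)$ is spanned by these classes, as $\alpha$ varies, and by products of classes of lower degree. Thus $H^d(M)\subset B$.

(2) Write the equations as words and lift their constants to the direct product. The exponent vectors do not change, so (1) gives a solution in each factor. Together these form a solution in the product, which we project to $U$.
\end{proof}

The covering enters only in the next lemma, where $G$ can be any group.

\begin{lemma}\label{lem:lift}
Let $w_1,\dots,w_k\in\F_n\ast G$. Suppose that the presentation complex of their contents has a covering $\bar P$ with $H_2(\bar P;\Z)=0$, and let $E$ be the set of edges of $\bar P$. Then each $g\in G\cap\ncl{w_1,\dots,w_k}$ lies in the normal closure of a finite non-singular system in $\F_E\ast G$.
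\end{lemma}

\begin{proof}
A word $u$ in the variables and constants describes a walk from any vertex $v$ of $\bar P$. At a letter $x_j$ we follow the outgoing edge $e$ above $x_j$, at a letter $x_j^{-1}$ we go backwards along the incoming edge $e$ above $x_j$, and at a constant we stay where we are. Let $v.u$ be the endpoint. Let $u_v$ be the word obtained from $u$ by replacing each $x_j^{\pm1}$ with the corresponding $e^{\pm1}$ and keeping the constants. A cancelling pair $x_j^{\pm1}x_j^{\mp1}$ becomes a cancelling pair $e^{\pm1}e^{\mp1}$, and adjacent constants stay adjacent. So $v.u$ and $u_v\in\F_E\ast G$ depend only on $v$ and on the element $u\in\F_n\ast G$.

The $2$-cells of $\bar P$ are indexed by the pairs $(i,v)$, the cell $c_{i,v}$ being attached along the lift of $\varepsilon(w_i)$ that starts at $v$. Constants do not affect the walk, so $v.w_i=v$ and the exponent vector of $(w_i)_v$ is the cellular boundary $\partial c_{i,v}\in\Z[E]$. These vectors are linearly independent, because $\ker\partial=H_2(\bar P;\Z)=0$.

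Now write $g=\prod_{s=1}^l u_s\,w_{i_s}^{\pm1}\,u_s^{-1}$ in $\F_n\ast G$, and read both sides from a vertex $v$. The left side stays $g$. The $s$-th factor on the right walks from $v$ to $v.u_s$, makes a closed loop there, and returns to $v$ the way it came. Hence
\begin{equation}\label{eq:lift}
g=\prod_{s=1}^l (u_s)_v\,\big((w_{i_s})_{v.u_s}\big)^{\pm1}\,\big((u_s)_v\big)^{-1}\qquad\text{in }\F_E\ast G.
\end{equation}
The equations $(w_{i_s})_{v.u_s}$, one for each distinct pair $(i_s,v.u_s)$, form the required system.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ in a quotient $U$ of a direct product of unitary groups, and let $g\in G\cap\ncl{w_1,\dots,w_k}$. By Lemma~\ref{lem:lift}, $g$ lies in the normal closure of a finite non-singular system in $\F_E\ast G$. By Lemma~\ref{lem:GR}, some homomorphism $\F_E\ast G\to U$ kills this system and is the identity on $G$. Hence $g=1$.
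\end{proof}

\section{Applications and open questions}

The same argument has a few further consequences.
\begin{enumerate}
\item The given system may have infinitely many variables and equations, since the product in \eqref{eq:lift} is finite in any case. The unitary groups may be replaced by arbitrary compact connected Lie groups.

\item By Lemma~\ref{lem:lift}, Theorem~\ref{thm:main} holds for every group over which all finite non-singular systems are solvable. This recovers the version in \cite[Section 5]{KM}; compare \cite[Remark 2.2]{NT}. According to the preprint \cite[Theorem 1.1]{OAI}, every group has this property. Granting that result, the assumption on $G$ can be omitted, as Nitsche and Thom anticipated.

\item Let $U$ be as in Lemma~\ref{lem:GR}, let $w_1,\dots,w_k\in\F_n\ast U$ satisfy the covering condition, and put $H=(\F_n\ast U)/\ncl{w_1,\dots,w_k}$. If $g\in U$ is a product of conjugates of $h_1,\dots,h_r\in U$ in $H$, then it is such a product already in $U$. Indeed, the identity for $g$ now has additional factors $uh_ju^{-1}$. Each describes a closed walk and contributes $u_vh_j(u_v)^{-1}$ to \eqref{eq:lift}. The homomorphism to $U$ given by Lemma~\ref{lem:GR} sends this to a conjugate of $h_j$ and kills the other factors.
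\end{enumerate}

The proof in \cite{NT} exhibits a solution in a wreath product. Ours shows only that $G$ survives in $(\F_n\ast G)/\ncl{w_1,\dots,w_k}$. This is all that Theorem~\ref{thm:main} asserts, but it gives no information about the finite groups in Conjecture~\ref{conj}.

The only step above that is not combinatorial is part (1) of Lemma~\ref{lem:GR}. By Lemma~\ref{lem:lift}, the next question reduces to the corresponding folklore question about Theorem~\ref{thm:GR}.

\begin{question}
Does Theorem~\ref{thm:main} have a purely combinatorial proof, at least when $G$ is finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{GR} M.~Gerstenhaber and O.~S.~Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Hopf} H.~Hopf, \emph{\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann. of Math. (2) \textbf{42} (1941), 22--52.

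\bibitem{How} J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. \textbf{324} (1981), 165--174.

\bibitem{Iv} S.~V.~Ivanov, \emph{Three-manifold groups, perfect kernels and Whitehead's asphericity question}, preprint (2026), arXiv:2612.00596.

\bibitem{KM} A.~A.~Klyachko and M.~A.~Mikheenko, \emph{Yet another Freiheitssatz: Mating finite groups with locally indicable ones}, Glasg. Math. J. \textbf{65} (2023), 337--344.

\bibitem{KT} A.~Klyachko and A.~Thom, \emph{New topological methods to solve equations over groups}, Algebr. Geom. Topol. \textbf{17} (2017), 331--353.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{NT} M.~Nitsche and A.~Thom, \emph{Universal solvability of group equations}, J. Group Theory \textbf{25} (2022), 1--10; arXiv:1811.07737.

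\bibitem{OAI} OpenAI, \emph{Nonsingular systems of equations over arbitrary groups}, preprint, October 5, 2026, \url{https://github.com/openai/math}.

\bibitem{Pes} V.~G.~Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic \textbf{14} (2008), 449--480.

\end{thebibliography}

\end{document}
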